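\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,booktabs,float}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eps}{\epsilon}
\newcommand{\BR}{\mathrm{BR}}
\begin{document}

\title{Analytic bounds on the neutral Higgs bosons of the compact 341 model
and confrontation with the LHC results}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The neutral scalar sector of the compact 341 model is solved with all scalar
and gauge mixings included, for arbitrary vacuum expectation values (VEVs).
An exact lower bound on the tree-level $\rho$ parameter shows that the $W$
mass exceeds its Standard Model value by at least $0.18$~GeV when the VEVs
lie below the 5~TeV Landau pole. The LHC measurement therefore excludes the
model in the whole range for which it was proposed. The same quantity fixes
the exact region allowed for the couplings of the 125~GeV boson $h_1$, and
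limits its gluon-fusion signal strengths to at most $1.04$ when the $W$ mass
is respected. For the heavy bosons $h_2$ and $h_3$ we derive branching-ratio
bounds valid at finite mass. At the 2~TeV benchmark of the literature, with a
heavy-field admixture of at most $10\%$ in $h_1$, they give
$\BR(h_2\to h_1h_1)<0.62$ and $\BR(h_3\to ZZ)<0.27$, in place of the reported
$0.9$ and $0.8$.
\end{abstract}
\noindent PACS numbers: 12.60.-i, 12.60.Cn, 14.80.Cp

\section{Introduction}

The 125~GeV Higgs boson has become a precision probe of physics beyond the
Standard Model (SM). Its inclusive rate in SM units was measured as
$1.05\pm0.06$ by ATLAS and $1.002\pm0.057$ by CMS \cite{Nature}; the latest
combinations are in Ref.~\cite{Comb}. The LHC also determines the $W$ mass to
10~MeV \cite{CMSW}. An extension of the electroweak group must reproduce both
sets of data with the same parameters.

The compact 341 model \cite{Dias} breaks
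$SU(3)_C\otimes SU(4)_L\otimes U(1)_X$ with only three scalar quadruplets, and
has a Landau pole at $\Lambda\lesssim5$~TeV. Its potential was studied in
Ref.~\cite{Stab}, and its neutral scalars $h_{1,2,3}$ in
Refs.~\cite{Modes,DM}. The most complete analysis known to us is that of
Djouala and Mebarki \cite{DM}. They scanned the quartic couplings at
$v_\eta=v_\chi=2$~TeV, neglecting the mixing of $h_1$ and $Z$ with the heavy
states. They concluded that the model agrees with the LHC data, that
$\BR(h_2\to h_1h_1)\geq0.9$ for masses of $0.5$--$1.3$~TeV, and that
$\BR(h_3\to ZZ)\simeq0.8$ for masses of $3$--$4$~TeV.

In this work we keep both mixings exactly and replace the scan by
inequalities that cover the whole parameter space. There are three main
results. Equation~\eqref{eq:rho} bounds the $\rho$ parameter and reverses the
conclusion on the viability of the model. Equation~\eqref{eq:diamond} gives
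the region allowed for the couplings of $h_1$.
Equations~\eqref{eq:BR1}, \eqref{eq:BR2} and \eqref{eq:BR3} bound the
branching ratios of $h_2$ and $h_3$.

Several ingredients come from earlier work. The idea of confronting the $\rho$
parameter with the Landau pole is due to Dong and Si \cite{DongSi}, who used
it against the reduced 331 model; their leading-order formula is the
$v_\eta\to\infty$ limit of Eq.~\eqref{eq:delta}. The parametrization of the
CP-even sector and its trilinear couplings are those of the two-real-singlet
model \cite{TRSM}. The asymptotic pattern $WW:ZZ:hh=2:1:1$ of a heavy singlet
is a known consequence of the equivalence theorem \cite{LLS}. Higgs couplings
with scalar mixing were studied numerically in 331 models in
Refs.~\cite{Caetano,Cao}. To our knowledge, the inequalities listed above and
the exclusion of the compact 341 model are new.

Section~\ref{sec:model} describes the model and section~\ref{sec:con} its
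constraints. The couplings are collected in section~\ref{sec:rules}. The
bounds on the decays are derived in section~\ref{sec:dec} and evaluated in
section~\ref{sec:num}. Section~\ref{sec:end} contains our conclusions, and the
appendix gives the remaining derivations.

\section{Brief review of the model}
\label{sec:model}

We use the Lagrangian of Refs.~\cite{Dias,DM}, with no further operators. The
electric charges in a quadruplet are $(X,X-1,X,X+1)$, and
$g_X^2/g^2=S_W^2/(1-4S_W^2)$ with $S_W=e/g$ and $C_W^2=1-S_W^2$. The leptons
and one quark family, $Q_1=(u_1,d_1,U_1,J_1)$, are quadruplets. The other two
families, $Q_i=(d_i,u_i,D_i,J_i)$, are antiquadruplets. The exotic quarks
$U_1,D_{2,3},J_1,J_{2,3}$ have charges $\frac23,-\frac13,\frac53,-\frac43$.

The scalars $\phi_j=\rho,\eta,\chi$ have $X_j=1,0,-1$. Their second, third and
fourth components, respectively, equal $(v_j+R_j)/\sqrt2$ in the unitary
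gauge. We write
\begin{equation}
v\equiv v_\rho=246\ \text{GeV},\qquad \eps_j=v/v_j,\qquad \eps_\rho=1 .
\end{equation}
After the tadpole conditions are used, the potential is, up to a constant,
\begin{equation}\label{eq:V}
V=\sum_{j,k}L_{jk}\Big(\phi_j^\dagger\phi_j-\frac{v_j^2}{2}\Big)
\Big(\phi_k^\dagger\phi_k-\frac{v_k^2}{2}\Big)
+\lambda_7|\rho^\dagger\eta|^2+\lambda_8|\chi^\dagger\eta|^2
+\lambda_9|\rho^\dagger\chi|^2,
\end{equation}
where, in the order $(\rho,\eta,\chi)$,
\begin{equation}
L=\begin{pmatrix}\lambda_2&\lambda_4/2&\lambda_6/2\\
\lambda_4/2&\lambda_1&\lambda_5/2\\
\lambda_6/2&\lambda_5/2&\lambda_3\end{pmatrix}.
\end{equation}
The neutral eigenstates are $h_a=\sum_jO_{aj}R_j$, with $O$ orthogonal and
\begin{equation}\label{eq:M}
2v_jL_{jk}v_k=\sum_a m_a^2\,O_{aj}O_{ak},\qquad m_1=125\ \text{GeV},\qquad
O_{1\rho}\equiv\cos\theta,\quad 0\le\theta<\frac\pi2 .
\end{equation}
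The charged scalars $h_1^\pm$, $h_2^\pm$ and $h^{\pm\pm}$ belong to the pairs
$(j,k)=(\rho,\eta)$, $(\eta,\chi)$ and $(\rho,\chi)$. Their squared masses are
$\lambda_{7,8,9}(v_j^2+v_k^2)/2$.

The gauge bosons $K_1^\pm$, $Y^\pm$ and $V^{\pm\pm}$ belong to the same three
pairs and have squared masses $g^2(v_j^2+v_k^2)/4$. The bosons $W^\pm$, $K^0$
and $X^\pm$ have masses $gv_\rho/2$, $gv_\eta/2$ and $gv_\chi/2$. For $Z$, $Z'$
and $Z''$, the ratios $M_W^2/M^2$ are exactly the eigenvalues of the positive
matrix (appendix~\ref{app:Z})
\begin{equation}\label{eq:N}
N=\frac12\begin{pmatrix}
2C_W^2&\eps_\eta&(1+2S_W^2)\eps_\chi\\
\eps_\eta&2\eps_\eta^2&\eps_\eta\eps_\chi\\
(1+2S_W^2)\eps_\chi&\eps_\eta\eps_\chi&2C_W^2\eps_\chi^2\end{pmatrix}.
\end{equation}
The largest eigenvalue corresponds to the $Z$. We call its unit eigenvector
$n$ and set $\nu=n_\eta^2+n_\chi^2$.

The masses of $U_1$ and $D_i$ are proportional to $v_\eta$, those of the $J$
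quarks to $v_\chi$, and those of the charged leptons to $v_\rho v_\chi$. In the
up-type mass matrix, the row of $Q_1$ is proportional to $v_\rho v_\eta v_\chi$
and the other two rows to $v_\rho$. In the down-type matrix these roles are
exchanged \cite{Dias}.

\section{Constraints}
\label{sec:con}

The heavy VEVs enter our bounds through the combination
\begin{equation}\label{eq:delta}
\delta=a_\eta^2\eps_\eta^2+a_\chi^2\eps_\chi^2,\qquad
a_\eta=\frac{1}{2C_W^2},\qquad a_\chi=\frac{1+2S_W^2}{2C_W^2}.
\end{equation}

\begin{itemize}
\item \emph{Vacuum stability.} All squared scalar masses are positive if and
only if $L$ is positive definite and $\lambda_{7,8,9}>0$. The
potential~\eqref{eq:V} is then non-negative, and it vanishes at the vacuum.
Hence it is bounded from below and the vacuum is a global minimum, without any
of the further conditions of Ref.~\cite{Stab}. By Eq.~\eqref{eq:M}, every
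choice of VEVs, masses and $O$ defines a stable potential, as in
Ref.~\cite{TRSM}.

\item \emph{The $\rho$ parameter.} Define $M_W^2=(1+\Delta\rho)C_W^2M_Z^2$ at
tree level. Appendix~\ref{app:Z} shows that
\begin{equation}\label{eq:rho}
\boxed{\ \delta\ \le\ \Delta\rho\ \le\ \frac{\delta}{1-4C_W^2\delta}\ },
\qquad \nu\le\frac{\delta}{(1-4C_W^2\delta)^2}.
\end{equation}
The lower bound holds for all VEVs, and the upper bounds for
$4C_W^2\delta<1$. Thus no choice of $v_\eta/v_\chi$ can make the $Z'$ and $Z''$
contributions cancel.

\item \emph{The $W$ mass.} The neutral currents of the leptons are family
universal and do not mediate muon decay. The amplitudes of $K_1^\pm$, $X^\pm$
and $Y^\pm$ involve different lepton chiralities from that of $W^\pm$, so they
do not interfere with it. Therefore $\sqrt2G_Fv^2=1+O(\eps^4)$ and
$M_W^2S_W^2=\pi\alpha/(\sqrt2G_F)$. At fixed $\alpha$, $G_F$ and $M_Z$, to first
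order,
\begin{equation}\label{eq:MW}
\Delta M_W=\frac{C_W^2\,M_W}{2(C_W^2-S_W^2)}\,\Delta\rho .
\end{equation}

\item \emph{The Landau pole.} References~\cite{Dias,Stab,DM} take the VEVs
below $\Lambda\lesssim5$~TeV. The position of the pole depends on the
thresholds, so we also give a bound valid for any spectrum. Let $M$ be the mass
of the heaviest charged particle, and $\mu_0$ the scale where the SM running
gives $S_W^2=1/4$. At leading logarithmic order (appendix~\ref{app:L}),
\begin{equation}\label{eq:Landau}
\frac{\Lambda}{M}\le\Big(\frac{\mu_0}{M_X}\Big)^{49/76}
\Big(\frac{M}{M_X}\Big)^{7/38}.
\end{equation}
\end{itemize}

\section{Feynman rules}
\label{sec:rules}

For a given scalar $h_a$ we define
\begin{equation}
x_j=\eps_jO_{aj},\qquad y=x_\eta+x_\chi,\qquad
\kappa_{jk}=\frac{v_j^2x_j+v_k^2x_k}{v_j^2+v_k^2},\qquad
\tilde\kappa_{jk}=\frac{v_k^2x_j+v_j^2x_k}{v_j^2+v_k^2}.
\end{equation}
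Its reduced couplings $\kappa$ to complex vectors, fermions and charged scalars
are normalized by
\begin{equation}
\mathcal L=\frac{h_a}{v}\Big(2\kappa_VM_V^2V^\dagger_\mu V^\mu
+\kappa_ZM_Z^2Z_\mu Z^\mu-\kappa_fm_f\bar ff-2\kappa_SM_S^2S^\dagger S\Big).
\end{equation}
For vectors and fermions, the substitution $v_j\to v_j+R_j$ in the mass terms
gives $\kappa=\sum_jx_j\,\partial\ln M/\partial\ln v_j$. The results are in
table~\ref{tab:rules}. The $Z$ and charged-scalar entries are derived in
appendices~\ref{app:Z} and~\ref{app:S}.

\begin{table}[H]\centering
\caption{Exact tree-level reduced couplings of $h_a$. The number
$\xi_q\in[0,1]$ is the squared overlap of the left-handed quark $q$ with $Q_1$.
The family assignment of Ref.~\cite{DM} has $\xi_t=\xi_b=\xi_c=0$.}
\label{tab:rules}
\begin{tabular}{ll}\toprule
Particles&Coupling $\kappa$\\\midrule
$W^\pm$;\ \ $K^0$;\ \ $X^\pm$&$x_\rho$;\ \ $x_\eta$;\ \ $x_\chi$\\
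$K_1^\pm$;\ \ $Y^\pm$;\ \ $V^{\pm\pm}$&
$\kappa_{\rho\eta}$;\ \ $\kappa_{\eta\chi}$;\ \ $\kappa_{\rho\chi}$\\
$Z$&$\sum_jn_j^2x_j$\\
charged scalar of the pair $(j,k)$&$\kappa_{jk}+m_a^2\,\tilde\kappa_{jk}/(2M_S^2)$\\
$U_1,D_{2,3}$;\ \ $J_{1,2,3}$&$x_\eta$;\ \ $x_\chi$\\
$e,\mu,\tau$&$x_\rho+x_\chi$\\
$u,c,t$&$x_\rho+\xi_q\,y$\\
$d,s,b$&$x_\rho+(1-\xi_q)\,y$\\\bottomrule
\end{tabular}
\end{table}

The neutral cubic part of Eq.~\eqref{eq:V} is
$\sum L_{jk}v_jR_jR_k^2=\frac12\sum m_a^2h_aO_{ak}R_k^2/v_k$. As in
Ref.~\cite{TRSM}, the $h_ah_1h_1$ vertex is therefore
\begin{equation}\label{eq:t}
g_{a11}=\frac{m_a^2+2m_1^2}{v}\,t,\qquad t=\sum_jO_{1j}^2\,x_j .
\end{equation}
Both $\kappa_Z$ and $t$ are weighted means of $x_\rho,x_\eta,x_\chi$, which are
themselves the couplings to $W$, $K^0$ and $X$. This fact underlies the bounds
of section~\ref{sec:heavy}.

The mixing cannot be dropped in the decays of $h_{2,3}$. The $\rho$ row of the
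eigenvalue equation is
\begin{equation}
(m_a^2-2\lambda_2v^2)\,x_\rho=v\,(\lambda_4v_\eta O_{a\eta}+\lambda_6v_\chi O_{a\chi}).
\end{equation}
The bracket on the right is, up to normalization, the $h_ah_1h_1$ coupling used
in Ref.~\cite{DM}. Whenever it is nonzero, so is the $h_aWW$ coupling
$x_\rho$, which was set to zero there.

\section{Higgs Decays}
\label{sec:dec}

\subsection{$h_1$ decay}

In this subsection the $x_j$ refer to $h_1$, so that
$\kappa_W=x_\rho=\cos\theta$. Since $O_{1\eta}^2+O_{1\chi}^2=\sin^2\theta$, the
Cauchy--Schwarz inequality applied to $\sum_{j=\eta,\chi}(a_j\eps_j)|O_{1j}|$
gives
\begin{equation}\label{eq:diamond}
\boxed{\ a_\eta|x_\eta|+a_\chi|x_\chi|\ \le\ D\equiv\sqrt{\delta\,(1-\kappa_W^2)}\ }.
\end{equation}

This region cannot be reduced. Take $\theta\neq0$ and any nonzero
$x_\eta,x_\chi$ that satisfy Eq.~\eqref{eq:diamond}. Choose
$|O_{1\eta}|=\sin\theta\cos\varphi$ and $|O_{1\chi}|=\sin\theta\sin\varphi$, with
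the signs of the $x_j$, and set $\eps_j=x_j/O_{1j}$. These VEVs give
\begin{equation}
\delta(\varphi)\sin^2\theta=\frac{a_\eta^2x_\eta^2}{\cos^2\varphi}
+\frac{a_\chi^2x_\chi^2}{\sin^2\varphi}.
\end{equation}
On $0<\varphi<\pi/2$ the right side takes every value from its minimum
$(a_\eta|x_\eta|+a_\chi|x_\chi|)^2$ to infinity. Some $\varphi$ therefore gives the
prescribed $\delta$, and Eq.~\eqref{eq:M} supplies a stable potential.

For $\xi_b=0$ one has $x_\chi=\kappa_\tau-\kappa_W$ and
$x_\eta=\kappa_b-\kappa_\tau$. With $\delta\le\Delta\rho$ we obtain a relation
that contains no parameter of the new sector:
\begin{equation}\label{eq:obs}
|\kappa_b-\kappa_\tau|+(1+2S_W^2)\,|\kappa_\tau-\kappa_W|
\le2C_W^2\sqrt{\Delta\rho\,(1-\kappa_W^2)} .
\end{equation}
If instead $Q_1$ is the third family ($\xi_t=1$), $\kappa_t$ replaces
$\kappa_b$. More generally, Eq.~\eqref{eq:diamond} bounds any linear
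combination:
\begin{equation}\label{eq:lin}
|c_\eta x_\eta+c_\chi x_\chi|\le CD,\qquad
C=\max\big(|c_\eta|/a_\eta,\ |c_\chi|/a_\chi\big).
\end{equation}

We now turn to the loop-induced couplings. The diphoton amplitude is
$\sum N_cQ^2\kappa A_s$, summed over charged particles of spin $s$, and the gluon
amplitude is $\sum\kappa A_{1/2}$, summed over quarks \cite{Loops}. We keep the
$W$ and top loops, $A_1(W)=-8.33$ and $A_{1/2}(t)=1.376$, so the SM diphoton
amplitude is $-6.49$. For the new particles we use the heavy-mass limits
$A_1=-7$, $A_{1/2}=\frac43$ and $A_0=\frac13$. By table~\ref{tab:rules} they add
$4y$ to the gluon amplitude, and
\begin{equation}
-\frac{20}{3}\big(\kappa_{\rho\eta}+4\kappa_{\rho\chi}+\kappa_{\eta\chi}\big)
+\frac83x_\eta+\Big(\frac{76}{3}-7\Big)x_\chi
+\frac{m_1^2}{6}\sum_S\frac{Q_S^2\,\tilde\kappa_S}{M_S^2}
\end{equation}
to the diphoton amplitude. Here
$\kappa_{\rho j}=(x_j+\eps_j^2\kappa_W)/(1+\eps_j^2)$. Up to relative corrections
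of order $\eps^2$ and $m_1^2/M_{\rm new}^2$ in the new terms,
\begin{align}
\kappa_g&=\kappa_W+(2.91+\xi_t)\,y,\\
\kappa_\gamma&=(1+\omega)\kappa_W+0.62\,x_\eta+1.28\,x_\chi
+1.03\,\kappa_{\eta\chi}-0.28\,\xi_t\,y,\\
\omega&=1.03\,(\eps_\eta^2+4\eps_\chi^2)
-0.026\,m_1^2\big(M_{h_1^\pm}^{-2}+4M_{h^{\pm\pm}}^{-2}\big)\le4.6\,\delta .
\end{align}
Thus the exotic quarks do modify the production of $h_1$.

We define the gluon-fusion signal strengths as in the $\kappa$ framework
\cite{YR4}: $\mu_f=\kappa_g^2\kappa_f^2/\kappa_H^2$, with
$\kappa_H^2=\sum_kB_k\kappa_k^2$. The SM branching ratios $B_k$ into $b\bar b$,
$gg$, $\tau\tau$ and $c\bar c$ are $0.581$, $0.082$, $0.063$ and $0.029$. In
$\kappa_H$ we give the remaining channels the coupling $\kappa_W$. This neglects
only terms of order $0.03\,\nu$ and the two photonic channels, which make up
$0.4\%$ of the width. Additional decay modes would lower every $\mu_f$.

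Let $\Delta_f$ be the part of $\kappa_f$ linear in $x_\eta$ and $x_\chi$, with
$\Delta_W=0$ and $\Delta_Z$ negligible. Expanding in $D$,
\begin{align}
\sqrt{\mu_f}&=(1+\omega_f)\kappa_W+\big[Py-0.063\,x_\chi+\Delta_f\big]+O(D^2),
\label{eq:mu}\\
P&=0.918\,(2.91+\xi_t)-0.581\,(1-\xi_b)-0.029\,\xi_c ,
\end{align}
where $\omega_\gamma=\omega$, $\omega_Z=-\nu$, and $\omega_f=0$ otherwise. By
Eq.~\eqref{eq:lin} the square bracket is at most $C_f\sqrt\delta\sin\theta$ in
modulus, with constants $C_f$ given in section~\ref{sec:num}. The resulting
upper bound is largest at $\sin\theta\simeq C_f\sqrt\delta$, where
$D^2=O(\delta^2)$. Hence
\begin{equation}\label{eq:mumax}
\mu_f\le1+C_f^2\,\delta\quad(f\neq\gamma),\qquad
\mu_\gamma\le1+(C_\gamma^2+9.2)\,\delta,
\end{equation}
up to $O(\delta^2)$.

\subsection{Decays of the heavy scalars $h_2$ and $h_3$}
\label{sec:heavy}

Now let the $x_j$ refer to $h_a$, with $a=2$ or $3$ and $m_a>2m_1$. With
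$\gamma_a=m_a^3/(32\pi v^2)$, the leading-order widths are
\begin{align}
\Gamma_{WW}&=2\gamma_aF_Wx_\rho^2,&
\Gamma_{K^0\bar K^0}&=2\gamma_aF_Kx_\eta^2,&
\Gamma_{XX}&=2\gamma_aF_Xx_\chi^2,\nonumber\\
\Gamma_{ZZ}&=\gamma_aF_Z\kappa_Z^2,&
\Gamma_{h_1h_1}&=\gamma_aF_ht^2,&
\Gamma_{gg}&=\gamma_a\Big(\frac{\alpha_s}{2\pi}\Big)^2|\mathcal G|^2 .
\label{eq:widths}
\end{align}
Here $\mathcal G=\sum_q\kappa_qA_{1/2}(q)$. With $r$ the squared ratio of the
daughter mass to $m_a$,
\begin{equation}
F_V=\sqrt{1-4r}\,(1-4r+12r^2),\qquad F_h=\sqrt{1-4r}\,(1+2r)^2 .
\end{equation}
Since $dF_V/dr=-6(1-8r+20r^2)/\sqrt{1-4r}<0$, we have $F_Z\le F_W\le1$. The
total width $\Gamma_a$ may contain any other channel.

We collect the amplitudes for $WW$, $ZZ$ and $h_1h_1$ in a vector and split it
in two:
\begin{align}
\mathbf A&=\big(\sqrt{2F_W}\,x_\rho,\ \sqrt{F_Z}\,\kappa_Z,\ \sqrt{F_h}\,t\big)
=x_\rho\mathbf A_0+\mathbf A',\\
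\mathbf A_0&=\big(\sqrt{2F_W},\ (1-\nu)\sqrt{F_Z},\ \cos^2\theta\sqrt{F_h}\big).
\end{align}
The couplings $x_\eta$ and $x_\chi$ carry total weight $\nu$ in $\kappa_Z$ and
$\sin^2\theta$ in $t$. Therefore
\begin{equation}
|\mathbf A'|^2\le\zeta\,\hat x^2,\qquad
\zeta=F_h\sin^4\theta+F_Z\nu^2,\qquad \hat x=\max(|x_\eta|,|x_\chi|).
\end{equation}
Let $b_f=A_{0f}^2/|\mathbf A_0|^2$. For a heavy scalar with small mixing, these
three numbers approach $\frac12,\frac14,\frac14$. The component of $\mathbf A$
along $\mathbf A_0$ has length at most $|\mathbf A|$, and the orthogonal
component has length at most $|\mathbf A'|$. So
$|A_f|\le\sqrt{b_f}\,|\mathbf A|+|\mathbf A'|$, that is,
\begin{equation}\label{eq:master}
\sqrt{\Gamma_f}\le\sqrt{b_f\,(\Gamma_{WW}+\Gamma_{ZZ}+\Gamma_{h_1h_1})}
+\sqrt{\gamma_a\zeta}\;\hat x,\qquad f=WW,\ ZZ,\ h_1h_1 .
\end{equation}

\paragraph{Any mass.}
Using $\hat x^2\le\max(\eps_\eta^2,\eps_\chi^2)\le4C_W^4\delta$ and dividing by
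$\sqrt{\Gamma_a}$, we get
\begin{equation}\label{eq:BR1}
\boxed{\ \sqrt{\BR_f}\le\sqrt{b_f}+\sqrt{\Gamma_0/\Gamma_a}\ },\qquad
\Gamma_0=4C_W^4\,\delta\,\zeta\,\gamma_a .
\end{equation}
A branching ratio well above $b_f$ thus requires a total width of order
$\Gamma_0$ or less. Narrow states that violate the $2:1:1$ pattern do exist.
For $O_{aj}\propto(0,\eps_\chi,-\eps_\eta)$ the couplings to $WW$ and to the
ordinary quarks vanish, while
$t=x_\eta\sin^2\theta\,(\eps_\eta^2-\eps_\chi^2)/(\eps_\eta^2+\eps_\chi^2)$.

\paragraph{Above the $K^0\bar K^0$ and $X^+X^-$ thresholds.}
With $F_*=\min(F_K,F_X)$, Eq.~\eqref{eq:widths} gives
$\gamma_a\hat x^2\le(\Gamma_{K^0\bar K^0}+\Gamma_{XX})/(2F_*)$. We insert this in
Eq.~\eqref{eq:master} and apply the Cauchy--Schwarz inequality. The five partial
widths sum to at most $\Gamma_a$, so
\begin{equation}\label{eq:BR2}
\boxed{\ \BR_f\le b_f+\frac{\zeta}{2F_*}\ }.
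\end{equation}
The same argument without the third component of $\mathbf A$ gives
$\BR_{ZZ}\le\frac13+\nu^2/(2F_*)$ for every $\theta$.

\paragraph{Equal VEVs.}
In the scenario of Ref.~\cite{DM}, the gluon channel limits
$\BR_{h_1h_1}$ even for a narrow state. There $\eps_\eta=\eps_\chi=\eps$ and
$\xi_t=0$, and the exotic quarks have a common mass, which we take to be at least
$m_a/2$. Orthogonality of $O$ gives
$O_{1\eta}O_{a\eta}+O_{1\chi}O_{a\chi}=-x_\rho\cos\theta$, and Eq.~\eqref{eq:t}
becomes
\begin{equation}
t=x_\rho\cos\theta\,\big[\cos\theta-\eps\,(O_{1\eta}+O_{1\chi})\big]
-O_{1\eta}O_{1\chi}\,y .
\end{equation}
The top and exotic loops give $\mathcal G=x_\rho A_t+3yA_Q$, where
$A_t=A_{1/2}(t)$. Below threshold $A_Q\ge\frac43$, so
$4|y|\le|\mathcal G|+|A_t||x_\rho|$. We also have
$|O_{1\eta}+O_{1\chi}|\le\sqrt2\sin\theta$ and
$|O_{1\eta}O_{1\chi}|\le\frac12\sin^2\theta$. Hence
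\begin{equation}
|t|\le T|x_\rho|+\tfrac18\sin^2\theta\,|\mathcal G|,\qquad
T=\cos^2\theta+\sqrt2\,\eps\sin\theta+\tfrac18|A_t|\sin^2\theta .
\end{equation}
The Cauchy--Schwarz inequality then yields
$\Gamma_{h_1h_1}\le\Sigma\,(\Gamma_{WW}+\Gamma_{gg})$, and so
\begin{equation}\label{eq:BR3}
\boxed{\ \BR_{h_1h_1}\le\frac{\Sigma}{1+\Sigma}\ },\qquad
\Sigma=F_h\bigg[\frac{T^2}{2F_W}+\Big(\frac{\pi\sin^2\theta}{4\alpha_s}\Big)^2\bigg].
\end{equation}

\section{Numerical Analysis}
\label{sec:num}

All numbers below are direct evaluations of the formulas above; no scan or fit
is involved. We take $S_W^2=0.2313$ and $\alpha^{-1}(M_Z)=127.9$, so that
$1/a_\eta=1.537$, $1/a_\chi=1.051$ and $\mu_0=3.6$~TeV. Where a limit on the
mixing is needed we use the reference value $\sin^2\theta\le0.1$. It is looser
than the limit $0.073$ obtained for a universal rescaling of the Higgs couplings
\cite{TRSM}.

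\subsection{The $W$ mass}

Equations~\eqref{eq:rho} and \eqref{eq:MW} give
\begin{equation}
\Delta M_W\ \ge\ 57.5\ \text{GeV}\times
\Big(0.423\,\frac{v^2}{v_\eta^2}+0.905\,\frac{v^2}{v_\chi^2}\Big).
\end{equation}
CMS measures $80360.2\pm9.9$~MeV, against a SM prediction of $80353\pm6$~MeV
\cite{CMSW}. The observed shift is thus $7.2\pm11.6$~MeV.

At the benchmark $v_\eta=v_\chi=2$~TeV we find $\delta=0.020$ and
$\Delta M_W\simeq1.1$~GeV. For all $v_\eta,v_\chi\le5$~TeV we find
$\delta\ge3.2\times10^{-3}$ and $\Delta M_W\ge0.18$~GeV. This is about fifteen
standard deviations above the CMS value, and about nine above the CDF value
$80433.5\pm9.4$~MeV \cite{CDF}. The model is therefore excluded throughout the
range in which it was proposed.

At two standard deviations the CMS result requires
\begin{equation}\label{eq:limit}
\delta<5.3\times10^{-4},\qquad v_\eta>6.9\ \text{TeV},\qquad
v_\chi>10.1\ \text{TeV},\qquad\max(v_\eta,v_\chi)>12.3\ \text{TeV}.
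\end{equation}
Giving up the 5~TeV limit leaves little room. With the ordering
$v_\eta\le v_\chi$ of Ref.~\cite{Dias} and $g=0.63$, Eq.~\eqref{eq:limit} gives
$M_X>3.8\ \text{TeV}>\mu_0$. Yukawa eigenvalues and quartic couplings below
$4\pi$ imply $M<29M_X$. Equation~\eqref{eq:Landau} then gives $\Lambda<1.9M$: the
pole lies less than a factor of two above the heaviest charged particle.

Loops of the new particles are not included in these limits, and we can only
estimate them. The heavy vector doublets change $\Delta\rho$ by a relative amount
of order $\alpha/(\pi S_W^2)$ \cite{DongSi}. Scalar mixing lowers $M_W$ as in
singlet models \cite{LVR}, by roughly
$40\ \text{MeV}\times\sin^2\theta\,\ln(m_a^2/m_1^2)$. This is at most about
30~MeV for $\sin^2\theta\le0.1$ and $m_a\le5$~TeV. It could relax the limit on
$\delta$ by up to a factor of two, but is far too small to compensate
$0.18$~GeV.

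\subsection{The signal strength}

The coefficient $P$ equals $2.09$ for $\xi_q=0$, and lies between $2.06$ and
$3.59$ in general. Since $\kappa_{\eta\chi}$ is a weighted mean of $x_\eta$ and
$x_\chi$, Eq.~\eqref{eq:lin} applies to each channel of Eq.~\eqref{eq:mu}. In
every case the largest value of $C_f$ comes from the coefficient $c_\eta$.
Table~\ref{tab:mu} gives the results.

\begin{table}[H]\centering
\caption{The constants $C_f$, rounded up, and the upper
limit~\eqref{eq:mumax} on the gluon-fusion signal strength for
$\delta<5.3\times10^{-4}$ and any family assignment.}
\label{tab:mu}
\begin{tabular}{lcccc}\toprule
Channel&largest $c_\eta$&$C_f$ ($\xi_q=0$)&$C_f$ (any $\xi_q$)&limit on $\mu_f$\\\midrule
$WW^*,\ ZZ^*,\ \tau^+\tau^-$&$P$&3.3&5.6&1.02\\
$b\bar b$&$P+1-\xi_b$&4.8&6.2&1.02\\
$\gamma\gamma$&$P+1.65-0.28\,\xi_t$&5.8&7.7&1.04\\\bottomrule
\end{tabular}
\end{table}

For $\sin^2\theta\le0.1$ we have $D<7.3\times10^{-3}$. The ratios
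$\mu_\tau/\mu_W$ and $\mu_b/\mu_W$, which do not depend on the production mode,
then differ from unity by at most $1.7\%$ and $2.4\%$. These effects are smaller
than the errors quoted in Ref.~\cite{Nature}. Agreement with the measured signal
strengths is thus a much weaker test of the model than the $W$ mass.

Moreover, $\kappa_Z$ is a weighted mean of $\kappa_W$, $x_\eta$ and $x_\chi$. Hence
$\kappa_Z\le\kappa_W$ whenever $\kappa_W\ge\max(\eps_\eta,\eps_\chi)$. The ratio
$\mu_Z/\mu_W=1.07$ of Ref.~\cite{DM} cannot arise from the Higgs couplings.

\subsection{Searches for $h_2$ and $h_3$}

We first take the benchmark of Ref.~\cite{DM}, with exotic quarks of 750~GeV.
It has $\eps=0.123$, $\nu<0.023$ and $M_K=M_X=0.65$~TeV.

For $0.5\le m_2\le1.3$~TeV we have $F_h\le1.10$, $F_W\ge0.85$, $|A_t|\le2.3$ and
$\alpha_s(m_2)\ge0.085$. Then $T\le1.011$ for all $\theta$, and
$\Sigma\le1.10\,(0.61+86\sin^4\theta)$. By Eq.~\eqref{eq:BR3}, a branching ratio
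of $0.9$ would need $\sin^2\theta>0.29$. This means $\kappa_W<0.85$, well below the
measured value \cite{Nature}.

For $m_3\ge3$~TeV we have $F_*\ge0.75$. If $\sin^2\theta\le0.1$, then
$\zeta\le0.0106$, $b_{ZZ}\le1/3.81$ and $b_{h_1h_1}\le0.255$.
Table~\ref{tab:BR} compares the resulting bounds with the published values.

\begin{table}[H]\centering
\caption{Branching ratios at $v_\eta=v_\chi=2$~TeV. The bounds hold for all
quartic couplings with $\sin^2\theta\le0.1$. For arbitrary $\theta$ one still has
$\BR(h_3\to ZZ)<0.34$.}
\label{tab:BR}
\begin{tabular}{lccc}\toprule
Decay&Mass (TeV)&Ref.~\cite{DM}&This work\\\midrule
$h_2\to h_1h_1$&$0.5$--$1.3$&$\ge0.9$&$<0.62$\\
$h_3\to ZZ$&$3$--$4$&$\simeq0.8$&$<0.27$\\
$h_3\to h_1h_1$&$3$--$4$&$\simeq0.2$&$<0.27$\\\bottomrule
\end{tabular}
\end{table}

Finally, consider any VEVs that satisfy Eq.~\eqref{eq:limit}, with
$\sin^2\theta\le0.1$. For a scalar of 1~TeV, $\gamma_a=164$~GeV,
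$b_{h_1h_1}\le0.264$ and $\Gamma_0<2.2$~MeV. By Eq.~\eqref{eq:BR1},
$\BR_{h_1h_1}\ge0.9$ forces $\Gamma_a<12$~MeV, while $\Gamma_a\ge1$~GeV forces
$\BR_{h_1h_1}<0.32$.

\section{Conclusion}
\label{sec:end}

We have obtained the tree-level couplings of the three neutral scalars of the
compact 341 model, without neglecting any mixing and without assuming
$v_\eta=v_\chi$.

One combination $\delta$ of the VEVs is a lower bound on $\Delta\rho$. As a
result, the LHC measurement of the $W$ mass excludes the model for all VEVs below
5~TeV. The same $\delta$ determines the region allowed for the couplings of
$h_1$. It gives the parameter-free relation~\eqref{eq:obs}, and limits the
gluon-fusion signal strengths to $1.04$ under the tree-level $W$ mass constraint.

For small mixing, the branching ratios of a heavy $h_2$ or $h_3$ into $ZZ$ and
$h_1h_1$ cannot be much larger than one quarter unless the state is very narrow.
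Well above the $K^0\bar K^0$ and $X^+X^-$ thresholds this exception disappears.

These results hold at leading order, for the Lagrangian that defines the model.
An additional operator such as $|\rho^\dagger D_\mu\rho|^2/\Lambda^2$ could be tuned
to cancel the shift of the $W$ mass. We have not excluded such extensions.

\appendix
\section{Derivations}

\subsection{Neutral gauge bosons}
\label{app:Z}

Let $\mathcal W=(W^3,W^8,W^{15},W^X)$. The mass term is
$\frac12\sum_jv_j^2(q_j\cdot\mathcal W)^2$, with $q_j=(g\,w_j,\ g_XX_j)$. Here $w_j$
is the $SU(4)$ weight of the component that carries the VEV, and
$w_j\cdot w_k=\frac12\delta_{jk}-\frac18$. With the orthogonal vectors
$u=(1,1,1)^T$ and $X=(1,0,-1)^T$, the Gram matrix $G_{jk}=q_j\cdot q_k$ and its
inverse are
\begin{equation}
G=\frac{g^2}{2}\Big(1-\frac14uu^T+\frac{2S_W^2}{1-4S_W^2}XX^T\Big),\qquad
G^{-1}=\frac{2}{g^2}\big(1+uu^T-2S_W^2XX^T\big).
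\end{equation}
The last bracket has eigenvalues $4$, $1$ and $1-4S_W^2$, all positive.

Let $B$ be the $3\times4$ matrix with rows $v_jq_j$. The mass matrix $B^TB$ has the
same nonzero eigenvalues as $(BB^T)_{jk}=v_jG_{jk}v_k$. The matrix
$N=M_W^2(BB^T)^{-1}$ is Eq.~\eqref{eq:N}.

The unit vector $\hat Z$ along the $Z$ field obeys $B\hat Z=M_Zn$, that is,
$v_j\,q_j\cdot\hat Z=M_Zn_j$. The substitution $v_j\to v_j+R_j$ in the mass term then
gives the vertex $M_Z^2Z_\mu Z^\mu\sum_jn_j^2R_j/v_j$, as in
table~\ref{tab:rules}.

To prove Eq.~\eqref{eq:rho}, write
\begin{equation}
N=\begin{pmatrix}C_W^2&p^T\\p&N'\end{pmatrix},\qquad |p|^2=C_W^4\delta,\qquad
\mathrm{tr}\,N'=\eps_\eta^2+C_W^2\eps_\chi^2\le4C_W^4\delta .
\end{equation}
The largest eigenvalue is $\ell=C_W^2(1+\Delta\rho)$. Since $N$ is positive,
$N^2\le\ell N$. The $\rho\rho$ element of this inequality is
$C_W^4+|p|^2\le\ell\,C_W^2$, which is $\delta\le\Delta\rho$.

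If $4C_W^2\delta<1$, then $\ell-N'\ge C_W^2(1-4C_W^2\delta)>0$. The eigenvalue
equation gives
\begin{equation}
(n_\eta,n_\chi)^T=n_\rho\,(\ell-N')^{-1}p,\qquad
\ell-C_W^2=p^T(\ell-N')^{-1}p .
\end{equation}
Bounding $(\ell-N')^{-1}$ in these two relations yields the upper limits on $\nu$
and $\Delta\rho$.

\subsection{Charged scalar vertices}
\label{app:S}

Let $S$ be the charged scalar of the pair $(j,k)$, let $\lambda'$ be the
corresponding coupling among $\lambda_{7,8,9}$, and set $w^2=v_j^2+v_k^2$. In the
unitary gauge $S$ enters $\phi_j$ with coefficient $v_k/w$ and $\phi_k$ with
coefficient $v_j/w$. The $\lambda'$ term of Eq.~\eqref{eq:V} contains
\begin{equation}
\frac{\lambda'}{2w^2}\,(w^2+v_jR_j+v_kR_k)^2|S|^2 .
\end{equation}
This gives $M_S^2=\lambda'w^2/2$ and the term $2M_S^2\kappa_{jk}h_a|S|^2/v$.

By Eq.~\eqref{eq:M}, $2\sum_lL_{jl}v_lR_l=\sum_am_a^2O_{aj}h_a/v_j$. In the first term
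of Eq.~\eqref{eq:V} this multiplies $v_k^2|S|^2/w^2$, and likewise with $j$ and $k$
exchanged. The sum is $m_a^2\tilde\kappa_{jk}h_a|S|^2/v$.

\subsection{The Landau pole}
\label{app:L}

Above all thresholds, $\alpha_X^{-1}$ equals $k=\alpha_Y^{-1}-3\alpha_2^{-1}$. This
combination obeys $2\pi\,dk/d\ln\mu=-(b_Y-3b_2)$, with
$k(M_Z)=(1-4S_W^2)/\alpha$. In the SM, $b_Y-3b_2=49/3$ and $k$ vanishes at $\mu_0$.

A heavy multiplet adds $c\sum(Y^2-3T_3^2)$ to $b_Y-3b_2$. Here $c=-7$, $\frac43$ and
$\frac13$ for a massive complex vector, a Dirac fermion and a complex scalar. The
contributions are
\begin{center}
\begin{tabular}{cccccc}\toprule
$(K^0,K_1)$&$(X,V)$&$Y^\pm$&charged scalars&$U_1,D_{2,3}$&$J_{1,2,3}$\\\midrule
$7$&$-21$&$-7$&$2$&$8/3$&$76/3$\\\bottomrule
\end{tabular}
\end{center}
With the SM term they sum to $76/3$, which is the coefficient $b_X$ of
Ref.~\cite{Dias}.

We run up to $\mu=M$, neglecting the splittings inside the doublets. The scalars
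and quarks can only lower $k(M)$. The $K$ doublet and $Y^\pm$ together add
$-7\ln(M_Y/M_K)\le0$ to $2\pi k(M)$. Therefore
\begin{equation}
2\pi k(M)\le\frac{49}{3}\ln\frac{\mu_0}{M}+21\ln\frac{M}{M_X}
=\frac{49}{3}\ln\frac{\mu_0}{M_X}+\frac{14}{3}\ln\frac{M}{M_X}.
\end{equation}
Since $\frac{76}{3}\ln(\Lambda/M)=2\pi k(M)$, Eq.~\eqref{eq:Landau} follows.

\end{document}
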